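\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1.125in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\abar}{\bar{\alpha}}
\newcommand{\bbar}{\bar{\beta}}
\newcommand{\cbar}{\bar{\gamma}}
\newcommand{\db}{\partial_{\flat}}
\newcommand{\dbb}{\bar{\partial}_{\flat}}

\begin{document}
\title[The CR M\"{o}bius equation and the inverse Levi matrix]{The CR M\"{o}bius equation and the inverse Levi matrix: an elementary proof of Son's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Son proved that, in dimension at least five, the CR M\"{o}bius equation is fully integrable exactly on the torsion-free pseudo-hermitian space forms, and he deduced a local characterization of CR spherical manifolds. We shall give a short proof that uses neither curvature nor Chern--Moser theory. The solutions of the equation provide coordinates in which the inverse of the Levi matrix is a quadratic polynomial, and this polynomial determines the pseudo-hermitian structure.
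\end{abstract}
\maketitle

\section{Introduction}
In \cite{OS}, Osgood and Stowe attach a Schwarzian tensor to each function on a Riemannian manifold. They show that the M\"{o}bius equation, which expresses the vanishing of this tensor, is fully integrable precisely where the curvature is constant. A CR version of their theory is due to Son \cite{Son}; it was extended to CR immersions by Lamel and Son \cite{LS}.

Let $(M,\theta)$ be a strictly pseudo-convex pseudo-hermitian manifold of dimension $2n+1$ with Levi matrix $h_{\alpha\bbar}$. The \emph{CR Schwarzian tensor} $B_\theta(\varphi)$ of a real function $\varphi$ has components
\[
B_{\alpha\beta}=2\varphi_{\alpha\beta}-4\varphi_\alpha\varphi_\beta,
\qquad
B_{\alpha\bbar}=\text{the trace-free part of }\varphi_{\alpha\bbar}+\varphi_{\bbar\alpha},
\]
and their conjugates, where subscripts on $\varphi$ denote Tanaka--Webster derivatives. Thus the \emph{CR M\"{o}bius equation} $B_\theta(\varphi)=0$ is the system
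\begin{equation}\label{e:mob}
\varphi_{\alpha\beta}=2\varphi_\alpha\varphi_\beta,
\qquad
\varphi_{\alpha\bbar}+\varphi_{\bbar\alpha}=\lambda h_{\alpha\bbar}
\quad\text{for some real function }\lambda.
\end{equation}
It is \emph{fully integrable} at $p$ if the values $\varphi_\alpha(p)$ of a local solution can be prescribed arbitrarily. The purpose of this paper is to give an elementary proof of the following theorem.

\begin{theorem}[{Son \cite[Theorem~1.1]{Son}}]\label{thm:1}
A strictly pseudo-convex CR manifold of dimension $2n+1\geq5$ is CR spherical near a point $p$ if and only if some pseudo-hermitian structure near $p$ has a M\"{o}bius equation that is fully integrable at~$p$.
\end{theorem}

As in \cite{Son}, this follows from a sharper statement, which identifies $\theta$ as well. For $\kappa\in\mathbb{R}$ and $(\zeta,w)\in\mathbb{C}^n\times\mathbb{C}$, put
\begin{equation}\label{e:model}
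\rho_\kappa=|\zeta|^2+\kappa|w|^2-w-\bar w,\qquad
Q_\kappa=\{\rho_\kappa=0\},\qquad
\theta_\kappa=\tfrac{i}{2}(\bar\partial\rho_\kappa-\partial\rho_\kappa)\big|_{Q_\kappa}.
\end{equation}
Here $Q_0$ is the Heisenberg hypersurface. If $\kappa\neq0$, then in terms of $w'=|\kappa|^{1/2}(w-1/\kappa)$,
\begin{equation}\label{e:centered}
\rho_\kappa=|\zeta|^2+(\operatorname{sgn}\kappa)|w'|^2-1/\kappa .
\end{equation}
Hence \eqref{e:model} is Webster's list \cite{W} of the \emph{pseudo-hermitian space forms of vanishing torsion}, denoted by $Q_0$ and $Q_\pm(1/|\kappa|)$ in \cite{Son}.

\begin{theorem}[{Son \cite[Theorem~4.3]{Son}}]\label{thm:2}
Let $n\geq2$. The equation $B_\theta(\varphi)=0$ is fully integrable at $p\in M$ if and only if, for some $\kappa$, there is a CR diffeomorphism $\Phi$ from a neighborhood of $p$ onto an open subset of $Q_\kappa$ with $\Phi^*\theta_\kappa=\theta$.
\end{theorem}

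The only earlier proof that we know is the original one. It uses third-order commutation relations and a Bianchi identity to show in turn that the torsion vanishes, that $\theta$ is pseudo-Einstein, that the scalar curvature is constant, and that the full curvature tensor is that of a space form. It then appeals to Chern--Moser theory \cite{CM} and to Webster's classification. Its converse direction uses the cocycle identity for $B_\theta$, the transformation laws of the torsion and Ricci tensors, and the solution of \eqref{e:mob} on the Heisenberg group.

We shall need none of these. Full integrability yields $n$ CR functions $z^\alpha$ with vanishing $(2,0)$-Hessian. In the frame dual to their differentials, the inverse Levi matrix satisfies
\begin{equation}\label{e:idea}
Z_\gamma h^{\alpha\bbar}=\delta^\alpha_\gamma\,\overline{b^\beta}
\end{equation}
for some functions $b^\beta$. Equality of mixed derivatives then forces $h^{\alpha\bbar}$ to be a quadratic polynomial in $z$ and $\bar z$, and the Poincar\'e lemma recovers $\theta$ from it (Section~5). Every polynomial that arises in this way already arises on a quadric (Section~4).

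We close the introduction with the sources of the ingredients. The linearizing substitution in Lemma~\ref{lem:lin} is that of Jerison and Lee \cite{JL} and Son \cite{Son}. It rests on the characterization of CR-pluriharmonic functions by Bedford \cite{B} and Lee \cite[Proposition~3.3]{L}, whose short proof we include. Lemma~\ref{lem:gram} polarizes a formula which Son derives, and differentiates, for one solution at a time; we apply it to a whole coordinate system and integrate. Finally, \eqref{e:idea} has the form of the flat case of the Domashev--Mike\v{s} equation \cite{DM} for K\"{a}hler metrics in a c-projective class, and treating the inverse metric as the unknown is a standard idea in that subject. For K\"{a}hler counterparts of Theorem~\ref{thm:2}, see \cite[Theorem~4.2]{CEMN} and \cite[Corollary~3.1]{Me}. No result of that theory is used below.

\section{Preliminaries}
We follow the notation of \cite{L} and sum over repeated upper and lower indices. Throughout, $n\geq2$, and we work in a connected neighborhood of $p$ that is shrunk when necessary. All objects are smooth; solutions of class $C^2$ are covered by Remark~(i) in Section~6.

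Let $T$ be the Reeb field of $\theta$, let $\{Z_\alpha\}$ be a frame of $T^{1,0}M$, and let $\{\theta^\alpha,\theta^{\abar},\theta\}$ be the coframe dual to $\{Z_\alpha,Z_{\abar},T\}$, where $Z_{\abar}=\overline{Z_\alpha}$. The Levi matrix and its inverse are given by
\begin{equation}\label{e:levi}
d\theta=ih_{\alpha\bbar}\,\theta^\alpha\wedge\theta^{\bbar},
\qquad h^{\alpha\bbar}h_{\gamma\bbar}=\delta^\alpha_\gamma .
\end{equation}
Thus $\theta([Z_\alpha,Z_{\bbar}])=-ih_{\alpha\bbar}$. In particular, \emph{a function annihilated by all $Z_\alpha$ and $Z_{\abar}$ is constant}.

Write $\db f=f_\alpha\theta^\alpha$ and $\dbb f=f_{\abar}\theta^{\abar}$. The Tanaka--Webster connection is real and preserves $T^{1,0}M$ and the Levi form. Apart from this we need only the following consequence of its first structure equation:
\begin{equation}\label{e:ddb}
d(\db f)\equiv-f_{\alpha\bbar}\,\theta^\alpha\wedge\theta^{\bbar},
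\qquad
d(\dbb f)\equiv f_{\bbar\alpha}\,\theta^\alpha\wedge\theta^{\bbar}
\pmod\theta .
\end{equation}
Together with $d^2f=0$, this gives $f_{\alpha\bbar}-f_{\bbar\alpha}=i(Tf)h_{\alpha\bbar}$. Hence
\begin{equation}\label{e:cr}
F_{\alpha\bbar}=i(TF)\,h_{\alpha\bbar}\qquad\text{for every CR function }F.
\end{equation}

\section{Elementary properties of affine CR functions}
In this section we replace \eqref{e:mob} by a linear system.

\begin{definition}
A CR function $F$ is \emph{affine} if $F_{\alpha\beta}=0$. An \emph{affine system at $p$} is an $n$-tuple $z=(z^1,\dots,z^n)$ of affine functions near $p$ such that $z(p)=0$ and $\db z^1,\dots,\db z^n$ are orthonormal at $p$.
\end{definition}

\begin{lemma}\label{lem:lin}
Locally, the solutions of \eqref{e:mob} are exactly the functions $-\log|F|$ with $F$ affine and nowhere zero.
\end{lemma}

\begin{proof}
Suppose that $\varphi$ satisfies the second equation in \eqref{e:mob}, and consider the real form $\sigma=i(\dbb\varphi-\db\varphi)-\lambda\theta$. By \eqref{e:ddb}, $d\sigma=\theta\wedge\nu$ for some $1$-form $\nu$. Differentiating gives $d\theta\wedge\nu=0$ on $\ker\theta$. There $d\theta$ is nondegenerate of rank $2n\geq4$, so $\nu$ vanishes on $\ker\theta$ and $d\sigma=0$. Write $\sigma=d\psi$ with $\psi$ real. Then $\psi_{\abar}=i\varphi_{\abar}$, so $\varphi+i\psi$ is CR.

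We may therefore assume, in both directions, that $\varphi=\Re g$ with $g$ a CR function, and that $F=e^{-g}$. Then $g_\alpha=2\varphi_\alpha$, so the second equation in \eqref{e:mob} holds by \eqref{e:cr}. The first holds if and only if $F$ is affine, because
\[
F_\alpha=-2F\varphi_\alpha,\qquad
F_{\alpha\beta}=-2F(\varphi_{\alpha\beta}-2\varphi_\alpha\varphi_\beta).\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:sys}
The M\"{o}bius equation is fully integrable at $p$ if and only if there is an affine system at $p$.
\end{corollary}

\begin{proof}
The affine functions form a complex vector space containing the constants. Given solutions $-\log|F^\alpha|$ whose $\db$-derivatives are orthonormal at $p$, take $z^\alpha=\frac12(1-F^\alpha/F^\alpha(p))$. Given an affine system and constants $a_\alpha$, the solution $\varphi=-\log|1-2a_\alpha z^\alpha|$ has $\db\varphi=a_\alpha\db z^\alpha$ at $p$.
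\end{proof}

\begin{lemma}\label{lem:gram}
If $F$ and $G$ are affine, then $Z_\gamma\big(h^{\alpha\bbar}F_\alpha\overline{G_\beta}\big)=F_\gamma\cdot\overline{iTG}$.
\end{lemma}

\begin{proof}
Since the Levi form is parallel and $F_{\alpha\gamma}=0$, the left-hand side is $h^{\alpha\bbar}F_\alpha\overline{G_{\beta\cbar}}$. Now apply \eqref{e:cr} to $G$.
\end{proof}

\section{Affine systems on the quadrics}
The models carry an explicit family of affine systems.

\begin{proposition}\label{prop:model}
Each $(Q_\kappa,\theta_\kappa)$ is homogeneous. For every $c\in\mathbb{C}^n$, the functions $z=\zeta+wc$ form an affine system at $0\in Q_\kappa$, and $iTz=c-\kappa z$.
\end{proposition}

\begin{proof}
The complex affine automorphisms of $\mathbb{C}^{n+1}$ that preserve $\rho_\kappa$ also preserve $\theta_\kappa$ and its connection, and they act transitively on $Q_\kappa$. For $\kappa\neq0$ this is seen from the action of $U(n+1)$ or $U(n,1)$ in \eqref{e:centered}. For $\kappa=0$, use the maps $(\zeta,w)\mapsto(\zeta+\zeta_0,\,w+w_0+\bar\zeta_0\cdot\zeta)$ with $(\zeta_0,w_0)\in Q_0$.

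We claim that every holomorphic polynomial $F$ of degree at most one is affine on $Q_\kappa$. These polynomials are permuted by the group above, so it suffices to check that $F_{\alpha\beta}(0)=0$. The automorphism $s(\zeta,w)=(i\zeta,w)$ acts on $T^{1,0}_0Q_\kappa=\mathbb{C}^n\times\{0\}$ as multiplication by $i$, whence $(F\circ s)_{\alpha\beta}(0)=-F_{\alpha\beta}(0)$. But each of the functions $F=1,\,w,\,\zeta^\gamma$ satisfies $F\circ s=F$ or $F\circ s=iF$, and the claim follows. The Levi form at $0$ is the standard one on $\mathbb{C}^n\times\{0\}$, so $z$ is an affine system.

Finally, the vector field $V=i\kappa\zeta^\alpha\,\partial/\partial\zeta^\alpha+i(\kappa w-1)\,\partial/\partial w$ satisfies
\[
V\rho_\kappa=i(1+\kappa\rho_\kappa),\qquad
V\lrcorner\, i\partial\bar\partial\rho_\kappa=-\kappa\,\bar\partial\rho_\kappa .
\]
Since $d\theta_\kappa=i\partial\bar\partial\rho_\kappa|_{Q_\kappa}$, it follows that $V+\overline V$ is tangent to $Q_\kappa$ and is the Reeb field. Therefore $iTz=-\kappa\zeta-(\kappa w-1)c=c-\kappa z$.
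\end{proof}

\section{The inverse Levi matrix; Proof of Theorems~\ref{thm:1} and~\ref{thm:2}}
We now show that the systems of Section~4 are, up to equivalence, the only ones.

\begin{proposition}\label{prop:main}
Let $z$ be an affine system at $p\in M$.
\begin{enumerate}[(i)]
\item There are constants $\kappa\in\mathbb{R}$ and $c\in\mathbb{C}^n$ such that $iTz=c-\kappa z$.
\item There is a real function $t$ such that $(z,t)$ is a chart centered at $p$ in which $\theta$ and the CR structure depend only on $\kappa$ and $c$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $b^\alpha=iTz^\alpha$, and choose the frame of $T^{1,0}M$ for which $Z_\gamma z^\alpha=\delta^\alpha_\gamma$. In this frame, Lemma~\ref{lem:gram} for $F=z^\alpha$, $G=z^\beta$ and its conjugate read
\begin{equation}\label{e:key}
Z_\gamma h^{\alpha\bbar}=\delta^\alpha_\gamma\,\overline{b^\beta},
\qquad
Z_{\cbar}h^{\alpha\bbar}=b^\alpha\,\delta^\beta_\gamma .
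\end{equation}
These are ordinary derivatives of the functions $h^{\alpha\bbar}$; the connection plays no further part.

(i) The forms $dz^\alpha,d\bar z^\alpha,\theta$ are a coframe, and the forms $dz^\alpha,d\bar z^\alpha$ annihilate every bracket of two of the fields $Z_\gamma,Z_{\cbar}$. Such a bracket is thus determined by the value of $\theta$ on it. We use this twice.

First, $[Z_\alpha,Z_\gamma]=0$. Consequently, for any functions $u^1,\dots,u^n,v$,
\begin{equation}\label{e:trick}
Z_\gamma u^\alpha=\delta^\alpha_\gamma\,v\ \text{ for all }\alpha,\gamma
\quad\Longrightarrow\quad
Z_\gamma v=0\ \text{ for all }\gamma .
\end{equation}
Indeed, for a fixed $\alpha\neq\gamma$ we have, without summation, $Z_\gamma v=Z_\gamma Z_\alpha u^\alpha=Z_\alpha Z_\gamma u^\alpha=0$. Applied to the first equation in \eqref{e:key}, this shows that each $b^\beta$ is CR.

Second, fix a point $q$ and a nonzero $\xi\in\mathbb{C}^n$. As $n\geq2$, there is a nonzero $\eta\in\mathbb{C}^n$ with $h_{\gamma\bar\sigma}(q)\,\xi^\gamma\overline{\eta^\sigma}=0$. Then $[\xi^\gamma Z_\gamma,\overline{\eta^\sigma}Z_{\bar\sigma}]$ vanishes at $q$. Applying this bracket to $h^{\alpha\bbar}$ and using \eqref{e:key}, we get
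\begin{equation}\label{e:eigen}
(L\xi)^\alpha\,\overline{\eta^\beta}=\xi^\alpha\,\overline{(L\eta)^\beta},
\qquad\text{where } L^\alpha_\gamma=Z_\gamma b^\alpha(q).
\end{equation}
So every $\xi\neq0$ is an eigenvector of $L$. Hence $L$ is a scalar, which is real by \eqref{e:eigen}. In other words, $Z_\gamma b^\alpha=-\kappa\,\delta^\alpha_\gamma$ for a real function $\kappa$. By \eqref{e:trick}, $\kappa$ is annihilated by all $Z_\gamma$; being real, it is constant. Now $b+\kappa z$ is annihilated by all $Z_\gamma$ and $Z_{\cbar}$, so it is a constant vector $c$.

(ii) Substitute $b=c-\kappa z$ in \eqref{e:key}. We obtain
\begin{equation}\label{e:poly}
h^{\alpha\bbar}=\delta^{\alpha\beta}+z^\alpha\bar c^\beta+c^\alpha\bar z^\beta-\kappa z^\alpha\bar z^\beta ,
\end{equation}
because both sides agree at $p$ and have the same derivatives along $Z_\gamma$ and $Z_{\cbar}$. In particular, $dh^{\alpha\bbar}=\overline{b^\beta}dz^\alpha+b^\alpha d\bar z^\beta$. The dual coframe is $\theta^\alpha=dz^\alpha+ib^\alpha\theta$, so \eqref{e:levi} becomes
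\[
d\theta=ih_{\alpha\bbar}\,dz^\alpha\wedge d\bar z^\beta+h_{\alpha\bbar}\,dh^{\alpha\bbar}\wedge\theta .
\]
Let $D=\det(h^{\alpha\bbar})>0$. Since $h_{\alpha\bbar}\,dh^{\alpha\bbar}=d\log D$, the last identity says that
\begin{equation}\label{e:closed}
d(\theta/D)=iD^{-1}h_{\alpha\bbar}\,dz^\alpha\wedge d\bar z^\beta .
\end{equation}
By \eqref{e:poly}, the right-hand side is $z^*\Omega$, where $\Omega$ is a real $2$-form near $0\in\mathbb{C}^n$ that depends only on $(\kappa,c)$. Since $z$ is a submersion and $z^*\Omega$ is exact, $\Omega$ is closed. Let $\chi$ be its primitive given by radial integration in the Poincar\'e lemma. Then $\theta/D-z^*\chi$ is closed, so
\[
\theta=D\,(dt+z^*\chi)
\]
for a real function $t$ with $t(p)=0$. As $dz^\alpha,d\bar z^\alpha,\theta$ are independent, $(z,t)$ is a chart. In this chart $\theta$ depends only on $(\kappa,c)$. So does $T^{0,1}M$, which is the common kernel of $\theta,dz^1,\dots,dz^n$.
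\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
By Proposition~\ref{prop:model} and Corollary~\ref{cor:sys}, the M\"{o}bius equation of $(Q_\kappa,\theta_\kappa)$ is fully integrable at $0$, hence at every point by homogeneity. This proves sufficiency.

Conversely, if the equation is fully integrable at $p$, take an affine system at $p$, and let $(\kappa,c)$ be its constants. Proposition~\ref{prop:model} provides an affine system at $0\in Q_\kappa$ with the same constants. Identifying the two charts given by Proposition~\ref{prop:main}(ii), we obtain $\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
The map $(\zeta,w)\mapsto(\zeta,w)/(1-\kappa w/2)$ is biholomorphic near $0$ and pulls $\rho_0$ back to $|1-\kappa w/2|^{-2}\rho_\kappa$. Thus the homogeneous manifolds $Q_\kappa$ are all locally CR equivalent, and $Q_1$ is a unit sphere. By Theorem~\ref{thm:2}, full integrability at $p$ therefore implies that $M$ is spherical near $p$. Conversely, if $M$ is spherical near $p$, let $\theta$ be the pull-back of $\theta_1$ under a local CR equivalence with $Q_1$, and apply Theorem~\ref{thm:2}.
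\end{proof}

\section{Remarks on regularity and curvature}
The proofs are complete. The two remarks below show that the theorems are unchanged if solutions are only assumed to be $C^2$, or if space forms are defined by their curvature. Write $F_0=TF$, and let $A$ and $R$ be the pseudo-hermitian torsion and curvature. For affine $F$, Lee's commutation relations \cite{L} reduce to \eqref{e:cr} and
\begin{equation}\label{e:ricci}
F_{\alpha0}=F_{0\alpha},\qquad
F_{0\abar}=A_{\abar}{}^{\beta}F_\beta,\qquad
iF_{0\alpha}h_{\beta\cbar}+iF_{0\beta}h_{\alpha\cbar}=-R_\alpha{}^\delta{}_{\beta\cbar}F_\delta .
\end{equation}

(i) \emph{A $C^2$ solution of \eqref{e:mob} is smooth.} With $d\sigma$ read as a distribution, the proof of Lemma~\ref{lem:lin} gives $\varphi=-\log|F|$ with $F$ affine and of class $C^1$. The identities \eqref{e:cr} and \eqref{e:ricci} hold for distributions, and the trace of the last one determines $F_{0\alpha}$. So the derivatives of the continuous vector $U=(F_\alpha,F_0)$ along $Z_\gamma$ and $Z_{\cbar}$, and hence along their brackets, are linear in $U$ with smooth coefficients. By induction $U$ is smooth.

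(ii) \emph{Full integrability at $p$ is equivalent to the conditions}
\begin{equation}\label{e:curv}
A=0,\qquad
R_\alpha{}^\delta{}_{\beta\cbar}=\kappa\,(\delta^\delta_\alpha h_{\beta\cbar}+\delta^\delta_\beta h_{\alpha\cbar})
\end{equation}
\emph{near $p$, with $\kappa$ constant.} In one direction, insert $F=z^\delta$ and $iTz=c-\kappa z$ in \eqref{e:ricci}. In the other, take a unitary frame, with connection forms $\omega_\alpha{}^\beta$. Under \eqref{e:curv}, Webster's structure equations \cite{W} are
\[
d\theta^\beta=\theta^\alpha\wedge\omega_\alpha{}^\beta,\qquad
d\omega_\alpha{}^\beta-\omega_\alpha{}^\gamma\wedge\omega_\gamma{}^\beta
=\kappa\,(\theta^\beta\wedge\theta^{\abar}-i\delta_\alpha^\beta\,d\theta).
\]
Together with \eqref{e:levi} and the skew-hermitian symmetry of $\omega$, they say that
\[
\Pi=\begin{pmatrix}0&\theta^\beta\\-\kappa\,\theta^{\abar}&\omega_\alpha{}^\beta\end{pmatrix}+i\kappa\,\theta\,I
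\qquad\text{satisfies}\qquad d\Pi=\Pi\wedge\Pi .
\]
By the Frobenius theorem, $dY=\Pi Y$ has a solution $Y=(F,Y_1,\dots,Y_n)^{\mathsf T}$ with any given value at $p$. The first row says that $F$ is CR with $F_\alpha=Y_\alpha$, and the other rows give $F_{\alpha\beta}=0$. Hence there is an affine system at $p$.

\end{document}
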